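# Sharp level-set stability without curvature bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scheuer proved that a level set in a conformally flat $(n+1)$-manifold is close to a sphere when the trace-free Hessian of its defining function is small in $L^p$. His estimate has exponent $p/(p+1)$, and it requires $p>n$ and a curvature bound on all level sets. We prove the estimate with the optimal exponent $1$, for every $p>(n+1)/2$, with no curvature bound and no bound on derivatives of the conformal factor. This range of $p$ is optimal. One ingredient is a linear almost-umbilicity theorem at the conformally invariant exponent, valid in every dimension.

## 1. Introduction

Let $n\ge2$ and $d=n+1$. Let $N\subset\mathbb R^d$ be open, with a smooth metric $\bar g=e^{2\psi}\langle\cdot,\cdot\rangle$, and let $M\subset N$ be a closed connected hypersurface.

A *collar of height $T$* for $M$ is a one-sided neighbourhood $U\Subset N$ foliated by the level sets $M_t=\{f=t\}$ of a function $f\in C^2(\bar U)$ without critical points, with $M_0=M$. As in [S], this means that the gradient flow identifies $\bar U$ with $M\times[0,T]$, $U$ with $M\times(0,T)$, and $f$ with the second coordinate. With all quantities computed in $\bar g$, put
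$$
\ell=|M|^{1/n},\qquad m=\min\Big(T,\ \ell\min_{\bar U}|\bar\nabla f|\Big),\qquad 
E=\frac{\ell^{2-d/p}}{m}\,\|\mathring{\bar\nabla}{}^2f\|_{L^p(U)} .
$$
The deficit $E$ is invariant under rescaling $\bar g$ and $f$.

### Known results

In this notation, the main theorem of Scheuer [S, Theorem 1.1] says that for $p>n$ and small $E$ there is a sphere $S$ with
$$
\operatorname{dist}(M,S)\le C\ell\,E^{p/(p+1)}. \tag{1}
$$
Here dist is the Hausdorff distance. The constant and the smallness threshold depend on scale-invariant bounds for $\psi$, for $\bar\nabla\psi$, and for $\max_t\|A\|_{L^p(M_t)}$, where $A$ is the Weingarten operator.

Scheuer and Xia [SX] adapted the method to warped products. For the Euclidean torsion function, better estimates follow from harmonic function theory; see Magnanini and Poggesi [MP]. I know of no earlier improvement of (1) for general $f$.

The proof of (1) uses the theorem of De Rosa and Gioffrè [DG], which bounds the $W^{2,p}$-distance to a sphere by $\|\mathring A\|_{L^p}$ when $p>n$ and $\|A\|_{L^p}$ is bounded. Linear estimates without a curvature bound were proved for $n=p=2$ by De Lellis and Müller [DM], and for convex hypersurfaces by Gioffrè [G].

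### New results

**Theorem 1.** *Let $\frac{n+1}2<p<\infty$ and $\operatorname{osc}_{\bar U}\psi\le C_0$. There is $C=C(n,p,C_0)$ such that, if $E\le1/C$, then some round sphere $S\subset\mathbb R^{d}$ satisfies*
$$
\operatorname{dist}(M,S)\le C\ell E .
$$

The distance is measured in the flat metric $e^{2\psi(x_0)}\langle\cdot,\cdot\rangle$, for any $x_0\in M$. This metric is uniformly equivalent to $\bar g$ on $\bar U$. If the $2C\ell E$-neighbourhood of $M$ lies in $N$ and the bound on $\psi$ holds there, then $S$ is a totally umbilic hypersurface of $N$ and the estimate also holds for the $\bar g$-distance.

Remark 1.2(ii) of [S] argues that bubbling forces some curvature dependence. Theorem 1 shows that smallness of $E$ already prevents bubbling. Both the exponent and the range of $p$ are optimal.

**Proposition 2.** *Already for $\psi=0$:*

1. *In Theorem 1, $E$ cannot be replaced by any function that is $o(E)$ as $E\to0$.*
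2. *The linear estimate fails for $p=\frac{n+1}2$.*
3. *For $1\le p<\frac{n+1}2$ there are collars with $E\to0$ and $\ell\asymp1$ such that $M$ converges to two tangent spheres.*

The proof of Theorem 1 uses the following result, which to my knowledge is new for $n\ge3$.

**Theorem 3.** *There is $C=C(n)$ with the following property. Let $\varphi:\Sigma^n\to\mathbb R^{n+1}$, $n\geq 2$, be a smooth immersion of a closed connected manifold with $\delta:=\|\mathring A\|_{L^n(\Sigma)}\le1/C$. Then $\varphi$ is an embedding, and the enclosed domain $\Omega$ satisfies*
$$
B_r(z)\subset\Omega\subset B_R(z),\qquad R-r\le C\delta R,
$$
*for some $z,r,R$. In particular, $\operatorname{dist}(\varphi(\Sigma),\partial B_R(z))\le C\delta R$.*

As a sample application, Section 8 improves the exponent in Scheuer's stability theorem for the Heintze–Karcher inequality in space forms.

The proof of Theorem 1 treats $\bar\nabla f$ as an almost conformal Killing field. A blow-up argument shows that the collar either resembles a spherical shell or resembles a slab near every point. In the first case a Korn inequality suffices. In the second we glue local spheres and apply Theorem 3. Because compactness is used, the constant in Theorem 1 is not explicit.

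## 2. Proof of Theorem 3

Step 1 uses the Gauss map argument of Chern–Lashof [CL] and Shiohama–Xu [ShX]. Its conclusion is a quantitative relative of Banchoff's spherical two-piece property [B].

Let $\Pi:\mathbb R^d\to\mathbb S^d$ be inverse stereographic projection, taking $B_1$ to the southern hemisphere. Let $\xi=\Pi\circ\varphi$, where $\varphi$ may first be translated and dilated arbitrarily. The number $\delta$ is conformally invariant. Fix a small number $\eta>C_n\delta$, with $C_n$ large.

**Step 1.** *For $v\in\mathbb S^d$ and $c\in[-1,1]$ there is an affine function $l$ with $|l(z)-(v\cdot z-c)|\le\eta$ on $\mathbb S^d$, such that $\{l\circ\xi>0\}$ is empty, contractible, or all of $\Sigma$.*

Choose $P\in\mathbb S^d\setminus\xi(\Sigma)$ with $|v\cdot P-c|\le\eta/2$. Immerse $\Sigma$ in $P^\perp$ by composing $\xi$ with the stereographic projection
$$y=\frac{z-(z\cdot P)P}{1-z\cdot P}.$$
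Wherever the second fundamental form of this immersion is not definite, all principal curvatures have modulus at most $\sqrt2|\mathring A|$. By the area formula, the unit normals at such points form a set of measure at most $C\delta^n$.

Hence there is $u\in P^\perp\setminus\{0\}$, within $\eta/4$ of $v-(v\cdot P)P$, such that every critical point of $u\cdot y$ on $\Sigma$ is a nondegenerate maximum or minimum. Since $n\ge2$, there are no critical points of index $1$ or $n-1$. Connectedness then gives exactly one minimum and one maximum. So every strict superlevel set is empty, contractible, or $\Sigma$. Now take
$$
l(z)=\big(u+(v\cdot P)P\big)\cdot(z-P)=(1-z\cdot P)(u\cdot y-v\cdot P).
$$

**Step 2.** *The set $\xi(\Sigma)$ lies between two parallel hyperplanes at distance at most $2(4d+1)\eta$.*

Put $h(v)=\max_\Sigma v\cdot\xi$, and suppose that $h(v)+h(-v)>2(4d+1)\eta$ for all $v\in\mathbb S^d$. Set
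$$A_j(v)=\{x\in\Sigma: v\cdot\xi(x)>h(v)-j\eta\}.$$
If $|v-v'|\le\eta/2$, then $A_j(v)\subset A_{j+1}(v')$. For $1\le j\le4d-2$, the inclusion $A_j(v)\subset A_{j+2}(v)$ factors through a contractible set. This follows from Step 1 with $c=h(v)-(j+1)\eta$, because $A_j(v)\neq\emptyset$ and $A_{j+2}(v)\ne\Sigma$.

Triangulate $\mathbb S^d$ with mesh at most $\eta/2$. We construct a continuous map $s:\mathbb S^d\to\Sigma$ with $s(v)\in A_{4k+1}(v)$ on the $k$-skeleton. At a vertex $v$, choose a maximum point of $v\cdot\xi$. If $\Delta$ is a $(k+1)$-simplex and $v_0\in\Delta$, then $s(\partial\Delta)\subset A_{4k+2}(v_0)$. So $s$ extends over $\Delta$ with values in $A_{4k+4}(v_0)$, which lies in $A_{4k+5}(v)$ for every $v\in\Delta$.

The resulting map satisfies $v\cdot\xi(s(v))>v\cdot\xi(s(-v))$ for all $v$. Thus $\varphi\circ s:\mathbb S^d\to\mathbb R^d$ identifies no antipodal pair, contradicting the Borsuk–Ulam theorem.

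**Step 3: embeddedness.** Suppose, after a translation, that $\varphi(x_1)=\varphi(x_2)=0$ with $x_1\ne x_2$. After a large dilation, $x_1$ and $x_2$ lie in different components of $\varphi^{-1}(B_2)$. Step 1, with $v$ the south pole and $c=0$, gives a connected subset of $\varphi^{-1}(B_2)$ containing both points. This is a contradiction.

**Step 4: the two balls.** Normalize so that $0\in\Omega$ and $\max_{\bar\Omega}|x|=1$. For $\lambda\ge1$, let $V(\lambda)$ be the fraction of the volume of $\mathbb S^d$ occupied by $\Omega_\lambda=\Pi(\lambda\Omega)$. Then $V$ is continuous, $V(1)\le\frac12$, and $V(\lambda)\to1$ as $\lambda\to\infty$.

By Step 2, $\partial\Omega_\lambda$ lies in a slab of thickness $C\eta$. The rest of $\mathbb S^d$ consists of two open caps, each on one side of $\partial\Omega_\lambda$.

Suppose $V(\lambda)\le\frac12$. Then both caps have radius at least $c(n)>0$. Otherwise the larger cap would have to miss $\Omega_\lambda$, confining $\Omega_\lambda$ to a small cap. That is impossible, since $\bar\Omega_\lambda$ contains the south pole and meets the equator. Consequently either $V(\lambda)\le C\eta$, or $\Omega_\lambda$ contains exactly one of the caps and $V(\lambda)\ge c$.

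By continuity of $V$, the second alternative holds at $\lambda=1$. Thus $\Omega_1$ lies between two concentric caps whose radii differ by at most $C\eta$, and the smaller cap lies in the southern hemisphere. The map $\Pi^{-1}$ is bi-Lipschitz near that hemisphere and takes caps there to balls. Hence $B_r(z)\subset\Omega\subset B_{r+C\eta}(z)$, and $r+C\eta\ge\frac12$. Letting $\eta\downarrow C_n\delta$ finishes the proof. ∎

## 3. Conformal Killing fields

### Reduction of Theorem 1

For a vector field $X$ put
$$\mathcal LX=\tfrac12(DX+DX^{\mathsf T})-\tfrac1d(\operatorname{div}X)I.$$
If $X=\bar\nabla f=e^{-2\psi}Df$, the Lie derivative of $\bar g$ along $X$ is $2\bar\nabla^2f$. Taking trace-free parts gives $|\mathring{\bar\nabla}{}^2f|_{\bar g}=|\mathcal LX|$.

Rescale the metric, the coordinates and $f$ so that $\ell=1$, $\psi(x_0)=0$ and $m=1$. Restrict to $\{f\le1\}$. In Euclidean terms we now have a collar of height $1$ and a function $w\in C^1(\bar U)$ with
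$$
X=wDf,\qquad \Lambda^{-1}\le w\le\Lambda,\qquad |Df|\ge\Lambda^{-1},\qquad \mathcal H^n(M)\le\Lambda, \tag{2}
$$
where $\Lambda=e^{nC_0}$. We must show that $\|\mathcal LX\|_{L^p(U)}\le\varepsilon$, with $0<\varepsilon\le 1/C$, implies $\operatorname{dist}(M,S)\le C\varepsilon$ for some sphere $S$. The case $E=0$ follows by taking a limit.

If this fails, there is a sequence $(U_j,f_j,w_j)$ satisfying (2), with zero levels $M^j$, such that
$$
\|\mathcal LX_j\|_{L^p(U_j)}\le\varepsilon_j\to0,\qquad \varepsilon_j^{-1}\inf_S\operatorname{dist}(M^j,S)\to\infty. \tag{3}
$$
We rule this out in Sections 4–6.

Following gradient lines downwards defines a continuous retraction $\Theta:\bar U\to M$ with
$$
|\Theta(x)-x|\le\Lambda f(x). \tag{4}
$$
In particular $\rho(x):=\operatorname{dist}(x,\partial U)\le\Lambda$. Also $\partial U=M_0\cup M_1$, and $f^{-1}(I)$ is connected for every interval $I\subset[0,1]$.

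Put $\alpha=2-d/p>0$. Let $q=dp/(d-p)$ if $p<d$, and $q=2p$ otherwise. Because $p>d/2$, we have $W^{1,p}\subset L^q$ with $q>d$. For the same reason, traces of $W^{1,p}$ functions on smooth hypersurfaces lie locally in $L^{q_1}$ for some $q_1>n$.

### Korn's inequality

For $d\geq3$ the kernel $\mathcal K$ of $\mathcal L$ consists of the fields
$$
K(x)=a+\lambda x+Wx+2(b\cdot x)x-|x|^2b,\qquad W^{\mathsf T}=-W. \tag{5}
$$

Call $D\subset B_L$ *$L$-regular* if it is a union of at most $L$ open sets, each star-shaped with respect to a ball of radius $1/L$, such that each set after the first shares a ball of radius $1/L$ with an earlier one. On such a domain, every $X\in W^{1,p}(D)$ admits $K\in\mathcal K$ with
$$
\|X-K\|_{W^{1,p}(D)}+\|X-K\|_{L^q(D)}\le C(d,p,L)\|\mathcal LX\|_{L^p(D)}. \tag{6}
$$
For one star-shaped set this is Reshetnyak's inequality [R] combined with the Sobolev inequality; see also [LG]. The fields obtained on overlapping sets are compared using the equivalence of norms on $\mathcal K$.

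The same comparison shows that (6) holds for *any* given $K\in\mathcal K$, provided $C\|X-K\|_{L^p(B)}$ is added on the right, where $B\subset D$ is a ball of radius $1/L$.

**Lemma 4.** *Assume (2). If $B\subset U$ is a ball of radius $r$, $K\in\mathcal K$, and $\vartheta=r^{1-d/q}\|X-K\|_{L^q(B)}$, then*
$$
c\,r\sup_B|K|-C\vartheta\le\operatorname{osc}_Bf\le C\,r\sup_B|K|+C\vartheta .
$$

*Proof.* The upper bound is Morrey's inequality. For the lower bound, note that $K$ is a polynomial of degree at most two. So there are a ball $B'\subset B$ of radius $cr$ and a unit vector $v$ with $K\cdot v\ge\frac12\sup_B|K|$ on $B'$. On that ball,
$$\partial_vf\ge(2\Lambda)^{-1}\sup_B|K|-\Lambda|X-K|.$$
Integrate, and use $|\int_{B'}\partial_vf|\le Cr^{d-1}\operatorname{osc}_Bf$. ∎

### Pencils of spheres

We identify vector fields with one-forms. Let $\mathcal Q$ be the span of $1,x_1,\dots,x_d,|x|^2$. For $\sigma,\tau\in\mathcal Q$, the field $\tau D\sigma-\sigma D\tau$ lies in $\mathcal K$. It is normal to every sphere or hyperplane $\{\pi=0\}$ with $\pi\in\operatorname{span}(\sigma,\tau)$. We write $\|\cdot\|$ for fixed norms on spaces of polynomials.

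**Lemma 5.** *Let $K$ be as in (5), with $\|K\|\le L$ and $|a|\ge1/L$. Put $k=-Wa/|a|^2$, $\gamma=-2a\cdot b/|a|^2$, and*
$$
\sigma=a\cdot x+\tfrac\lambda2|x|^2,\qquad \tau=1+k\cdot x+\tfrac\gamma2|x|^2,\qquad K^0=\tau D\sigma-\sigma D\tau.
$$
*Then $\|K-K^0\|\le C(d,L)\|K\wedge \mathrm dK\|$.*

*Proof.* Expanding gives $Y:=K-K^0=W'x+2(b'\cdot x)x-|x|^2b'$, where
$$W'x=Wx-(k\cdot x)a+(a\cdot x)k,\qquad b'=b-\tfrac12(\lambda k-\gamma a).$$
Thus $W'a=0$ and $b'\perp a$. Since $K^0\wedge \mathrm dK^0=0$, we have
$$K\wedge \mathrm dK=K\wedge \mathrm dY+Y\wedge \mathrm dK^0.$$
The constant term is $a\wedge \mathrm d(W'x)$, whose norm is comparable to $|W'|$. The linear term is $4a\wedge b'\wedge x+O(|W'||x|)$. Since $d\ge3$, we can evaluate it at a unit vector orthogonal to $a$ and $b'$, which bounds $|b'|$. ∎

## 4. Blow-ups

Choose any points $x_j$ with $f_j(x_j)=\frac12$, and use the coordinates $y=(x-x_j)/\rho(x_j)$. We keep the notation $U_j,f_j,w_j$, and set $X_j=w_jD_yf_j$. This rescaling multiplies $\|\mathcal LX_j\|_{L^p}$ by $\rho(x_j)^\alpha\le\Lambda^\alpha$. Lemma 4 still applies, since its proof uses only the bounds on $w$. The ball $B_1\subset U_j$ now touches $\partial U_j$.

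**Lemma 6.** *Along a subsequence there are a connected open set $\Omega\supset B_1$, a function $F$ on $\Omega$, and fields $K_j=\tau_jD\sigma_j-\sigma_jD\tau_j$, with $\sigma_j\to\sigma$ and $\tau_j\to\tau$ in $\mathcal Q$ and $\sigma_j(0)=0$, such that:*

- *compact subsets of $\Omega$ eventually lie in $U_j$, and each point of $\partial\Omega$ is a limit of points outside $U_j$;*
- *$f_j\to F$ locally uniformly in $\Omega$;*
- *$\|X_j-K_j\|_{W^{1,p}(B_1)}\le C\|\mathcal LX_j\|_{L^p(B_1)}$.*

*Moreover, one of the following holds.*

**Slab.** *After a rotation, $\sigma=\kappa y_d$, $\tau=1$, $\Omega=\{-h<y_d<h'\}$, and $F=F(y_d)$. Here $1\le h,h'\le C$ and $c\le\kappa,F'\le C$. In this case all constants depend only on $n,p,\Lambda$.*

**Shell.** *We have $\operatorname{span}(\sigma,\tau)=\operatorname{span}(|y-z|^2,\theta)$, where $\theta=1$ or $\theta=|y-z'|^2$ with $z'\ne z$. With $s=|y-z|^2/\theta$, we have $\Omega=\{s_1<s<s_2\}$, where $0\le s_1<s_2<\infty$, and $s_2<1$ if $\theta\neq1$. The function $F$ is a strictly monotone function of $s$ with range $(0,1)$.*

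*Proof.* **Convergence.** Let $\tilde K_j$ be given by (6) on $B_1$. Since $\frac12\le\operatorname{osc}_{B_1}f_j\le1$, Lemma 4 gives $c\le\|\tilde K_j\|\le C$. Passing to a subsequence, $\tilde K_j\to K\ne0$.

We may also assume that the $1$-Lipschitz functions $\operatorname{dist}(\cdot,\mathbb R^d\setminus U_j)$ converge locally uniformly to a function $\rho_\infty$. Let $\Omega$ be the component of $\{\rho_\infty>0\}$ containing $0$. Applying (6) along finite chains of balls shows that $X_j\to K$ in $W^{1,p}_{\rm loc}(\Omega)$. Along a further subsequence, $f_j\to F$ locally uniformly and $1/w_j\to g$ weakly-$*$ locally. Hence
$$DF=gK,\qquad \Lambda^{-1}\le g\le\Lambda.$$
Apply (6) and Lemma 4 to the largest ball in $U_j$ centred at $y\in\Omega$, and pass to the limit. This gives
$$
\min(F,1-F)(y)\le C\rho_\infty(y)\sup_{B(y,\rho_\infty(y))}|K|\le C'. \tag{7}
$$
In particular $\min(F,1-F)\to0$ at every point of $\partial\Omega$. Also, $F$ has no strict local extremum, because the $f_j$ have no critical points.

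Since $X_j=w_j\,\mathrm df_j$, we have $X_j\wedge \mathrm dX_j=0$. As $1/p+1/q<3/d\le1$, Hölder's inequality and (6) give
$$
\|\tilde K_j\wedge \mathrm d\tilde K_j\|\le C\|\mathcal LX_j\|_{L^p(B_1)}. \tag{8}
$$
So $K\wedge \mathrm dK=0$. Lemma 5, centred at any point where $K\neq0$, gives $K=\tau D\sigma-\sigma D\tau$ with independent $\sigma,\tau\in\mathcal Q$. Put $\mathcal P=\operatorname{span}(\sigma,\tau)$.

**Leaves.** Let $y\in\Omega$ with $K(y)\ne0$. The function $\pi=\tau(y)\sigma-\sigma(y)\tau$ satisfies $\pi(y)=0$ and $D\pi(y)=K(y)$. Its zero set is therefore a sphere or hyperplane $L_y$ through $y$.

Near any point of $\Omega$ where $K\ne0$, the equation $DF=gK$ shows that $F$ is a strictly monotone function of $\sigma/\tau$ or of $\tau/\sigma$. Hence $0<F(y)<1$. The zeros of $K$ on $L_y$ form a null set in $L_y$, and $F$ is locally Lipschitz. So $F$ is locally constant on $L_y\cap\Omega$. By (7), the set $L_y\cap\Omega\cap\{F=F(y)\}$ is also closed in $L_y$. Thus $L_y\subset\Omega$, and $F$ is constant on $L_y$.

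Leaves with different values of $F$ are disjoint. Hence $\sigma$ and $\tau$ have no common zero.

**Classification.** The plane $\mathcal P$ contains a nonzero affine function. If it contains the constants, it is $\operatorname{span}(1,v\cdot y)$ or $\operatorname{span}(1,|y-z|^2)$. Otherwise it is spanned by $v\cdot(y-z_0)$ and $|y-z_0|^2+\mu$, with $|v|=1$. Here $\mu>0$, as there is no common zero. Then $\mathcal P=\operatorname{span}(|y-z|^2,|y-z'|^2)$ with $z,z'=z_0\pm\sqrt\mu\,v$.

In the first case $K$ is constant, with $c\le|K|\le C$. Since $0\le F\le1$ and $B_1\subset\Omega$, we obtain the slab alternative.

In the other two cases, $K$ vanishes only at the poles ($z$, or $z$ and $z'$), and $|K|\to\infty$ at infinity. A pole in $\Omega$ would be a strict local extremum of $F$. So $\Omega=s^{-1}(I)$ for an open interval $I\subset(0,\infty)$. If this set were unbounded, it would contain unit balls going to infinity, contradicting the second inequality in (7). After interchanging $z$ and $z'$ if necessary, we obtain the shell alternative. The range of $F$ is $(0,1)$ by (7).

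In all cases $K(0)\ne0$. We may therefore take $\sigma,\tau$ from Lemma 5 centred at $0$, and take $\sigma_j,\tau_j$ from the same lemma applied to $\tilde K_j$. The remaining estimate follows from (8). ∎

## 5. The shell case

Suppose that some blow-up of (3) is a shell. In this section constants may depend on that limit, but not on $j$.

On $\mathcal Q$ consider the Lorentzian quadratic form $a+b\cdot y+c|y|^2\mapsto|b|^2-4ac$. Its null vectors are the constants and the multiples of squared distance functions. The plane $\operatorname{span}(\sigma,\tau)$ has signature $(1,1)$, which is an open condition. Hence
$$\operatorname{span}(\sigma_j,\tau_j)=\operatorname{span}(|y-z_j|^2,\theta_j),\qquad z_j\to z,\quad\theta_j\to\theta,$$
with $\theta_j$ null. For positive values up to slightly beyond $s_2$, the level sets of $|y-z_j|^2/\theta_j$ are nested spheres orthogonal to $K_j$.

Start at the parameter value where $F=\frac34$. Move through these spheres in the direction of decreasing $F$ until the first contact with $\partial U_j$. Let $S_j$ be the contact sphere, and let $D_j\subset U_j$ be the open shell swept out. By Lemma 6, contact occurs, at a parameter converging to the corresponding endpoint $s_1$ or $s_2$. The radius $r_j$ of $S_j$ may tend to zero. It is positive because the complement of $U_j$ has no isolated points.

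The shells $D_j$ are uniformly bounded, and their two boundary spheres stay a definite distance apart. So each is a union of balls of a fixed radius with a connected set of centres. Grouping the centres by the cells of a fine grid shows that the $D_j$ are uniformly regular. By (6) and Lemma 6, the field $e_j=X_j-K_j$ satisfies
$$\|e_j\|_{W^{1,p}(D_j)}+\|e_j\|_{L^q(D_j)}\le C\varepsilon_j.$$

The tangential gradient of $f_j$ on $S_j$ is at most $\Lambda|e_j|$. The shell $D_j$ contains a concentric annulus of width $cr_j$ adjacent to $S_j$. The trace inequality on this annulus and Morrey's inequality on $S_j$ give, by scaling,
$$
\operatorname{osc}_{S_j}f_j\le Cr_j^{\alpha}\|De_j\|_{L^p(D_j)}+Cr_j^{1-d/q}\|e_j\|_{L^q(D_j)}\le C\varepsilon_j .
$$

At a contact point, $f_j$ is $0$ or $1$. For small fixed $t$, that point lies on the boundary of a ball of radius $t$ in $D_j$. Along a subsequence, the centres of these balls converge to a point of $\Omega$ where $F<\frac14$. Lemma 4 bounds the contact value by $\frac14+Ct+o(1)<1$. So the contact value is $0$, and
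$$
0\le f_j\le C\varepsilon_j\quad\text{on }S_j. \tag{9}
$$

For large $j$, the compact shell $Z=\{\frac14\le F\le\frac12\}$ lies in $D_j$. The connected set $\{f_j=\frac38\}$ meets $Z$ but not $\partial Z$, so it lies in $Z$. The connected set $\{f_j\le\frac18\}$ misses $Z$ and contains both $S_j$ and $M^j$. Since $M^j$ also misses $D_j$, it lies on the closed side of $S_j$ opposite to $Z$. Thus every gradient line starting on $M^j$ meets $S_j$.

Returning to the original coordinates, (4) and (9) give $\operatorname{dist}(M^j,S_j)\le C\varepsilon_j$. This contradicts (3).

## 6. The slab case

Now suppose that every blow-up of (3) is a slab. Constants depend only on $n,p,\Lambda$. Fix a sufficiently small $\eta>0$, take $j$ large, and drop the index $j$. Let $L$ exceed the bound for $h$ in Lemma 6 by $4$. For $x\in M_{1/2}$ put
$$
\delta(x)=\rho(x)^\alpha\|\mathcal LX\|_{L^p(U\cap B(x,L\rho(x)))}\le C\varepsilon .
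$$

### 6.1 Charts reaching $M$

**Lemma 7.** *Every $x\in M_{1/2}$ has coordinates $y=(y',y_d)$, centred at $x$, rotated, and scaled by $\rho(x)^{-1}$, with the following properties.*

(a) *On $B_{1/2}$ we have $|f-F(y_d)|\le\eta$, where $F(0)=\frac12$ and $c\le F'\le C$.*

(b) *There are $h\in[1,L-4]$ and a smooth function $t$ with $\|t-(y_d+h)\|_{C^2(B_L)}\le\eta$. Its zero set is part of a sphere or hyperplane $S_x=\{\pi=0\}$, where $\pi\in\mathcal Q$ and $\|\pi-(y_d+h)\|\le\eta$.*

(c) *The domain $D_x=\{y\in B_L:|y'|<2,\ 0<t<t(0)+\frac12\}$ lies in $U$, and on its closure*
$$
c\,t-C\delta(x)\le f\le C\,t+C\delta(x). \tag{10}
$$

*Proof.* It suffices to show that any sequence of points $x_j$ with $f_j(x_j)=\frac12$ has a subsequence along which such charts eventually exist. Take a slab blow-up. The function $s=\sigma_j/(\kappa\tau_j)$ converges smoothly to $y_d$ on bounded sets, and $s(0)=0$.

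Let $h_j$ be the largest number such that
$$D=\{y\in B_L:|y'|<2,\ -h_j<s<\tfrac12\}\subset U_j.$$
By Lemma 6, $h_j\to h$, and the closed bottom face of $D$ meets $\partial U_j$. Put $t=s+h_j$ and $\pi=\sigma_j/\kappa+h_j\tau_j$. Then (a) and (b) hold for large $j$.

The domain $D$ is star-shaped with respect to a fixed ball. By (6), $e=X_j-K_j$ satisfies $\|e\|_{W^{1,p}(D)}\le C\delta(x_j)$. We have $w_jDf_j=\kappa\tau_j^2Ds+e$. In the coordinates $(y',s)$ this gives
$$
|\partial_{y'}f_j|\le C|e|,\qquad c-C|e|\le\partial_sf_j\le C+C|e| .
$$
By the trace and Morrey inequalities, $f_j$ oscillates by at most $C\delta(x_j)$ on each slice $\{s=\text{const}\}$, including the bottom face. Integrating the bounds on $\partial_s f_j$ between slices proves (10) with $f_j-f_j(y_*)$ in place of $f$, where $y_*$ is a contact point. Evaluating at $0$ gives $f_j(y_*)\le\frac12+C\delta(x_j)<1$. Hence $f_j(y_*)=0$. ∎

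We write $\Gamma_x\subset S_x$ for the closed bottom face of $D_x$.

### 6.2 A reference hypersurface

By Vitali's lemma, choose finitely many $x_i\in M_{1/2}$ such that the balls $B_i=B(x_i,\rho_i/100)$ cover $M_{1/2}$ and the balls $\frac15B_i$ are disjoint. Here $\rho_i=\rho(x_i)$. We similarly write $\delta_i,S_i,D_i,\Gamma_i$.

Write $i\sim k$ if $4B_i$ meets $4B_k$. Since $\rho$ is $1$-Lipschitz, this implies $0.9\le\rho_k/\rho_i\le1.1$ and $|x_i-x_k|\le\rho_i/10$. Each index has boundedly many neighbours. On $V=\bigcup3B_i$ choose a smooth partition of unity $\chi_i$, with $\chi_i$ vanishing outside $4B_i$ and $\rho_i|D\chi_i|+\rho_i^2|D^2\chi_i|\le C$.

Let $v_i$ be the unit vector in the $y_d$-direction of chart $i$, and put $l_i(x)=v_i\cdot(x-x_i)$. If $i\sim k$, then (a) holds for both charts on $B(x_i,\rho_i/4)$. So their central planes agree there up to $O(\eta\rho_i)$, with the same orientation. Hence $l_k/\rho_i=y_d+O(\eta)$ as affine functions in chart $i$. Define
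$$\Sigma=\Big\{x\in V:\ \sum_k\chi_k(x)l_k(x)=0\Big\}.$$
On $3B_i$, in chart $i$, the defining function divided by $\rho_i$ is $y_d+O(\eta)$ in $C^2$. This has three consequences.

- By (a), $|f-\frac12|\le C\eta$ on $\Sigma$, and each point of $\Sigma\cap3B_i$ lies within $C\eta\rho_i$ of $M_{1/2}$. So $\Sigma\subset\bigcup2B_i$, and $\Sigma$ is a smooth closed hypersurface in $U$.
- The hypersurface $\Sigma$ is the union of graphs over the discs $\{|y'|\le1/40\}$, each with $C^2$-norm $O(\eta)$. The $i$th and $k$th graphs meet whenever $B_i\cap B_k\cap M_{1/2}\ne\emptyset$. Since $M_{1/2}$ is connected, so is $\Sigma$.
- The hypersurface $\Sigma$ separates $M_0$ from $M_1$. Indeed, the segment with endpoints $x_i\pm\rho_iv_i/50$ crosses $\Sigma$ once, transversally. Its endpoints lie in the connected sets $\{f\ge\frac12+c\}$ and $\{f\le\frac12-c\}$, and both sets miss $\Sigma$.

### 6.3 Gluing the spheres

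Let $i\sim k$, and work in chart $i$. Over $\{|y'|\le1\}$, the faces $\Gamma_i$ and $\Gamma_k$ are graphs of functions $u_i,u_k\le-\frac12$ with slope $O(\eta)$.

If $u_k(y')\ge u_i(y')$, the point $(y',u_k(y'))$ lies in $\bar D_i\cap\Gamma_k$. Applying (10) in both charts gives
$$c(u_k-u_i)-C\delta_i\le f\le C\delta_k$$
at that point. The opposite case is symmetric. So $|u_i-u_k|\le C(\delta_i+\delta_k)$.

Normalize the equations of $S_i$ and $S_k$ so that the coefficient of $y_d$ is $1$. Their difference is a linear combination of $1,y_1,\dots,y_n,|y|^2$, and it is $O(\delta_i+\delta_k)$ on the graph of $u_i$. These functions are uniformly linearly independent on that almost horizontal graph. Hence the coefficients of the two equations differ by $O(\delta_i+\delta_k)$.

Let $P_k$ be the nearest-point projection onto $S_k$. The curvatures are $O(\eta)$, so by the implicit function theorem $P_k(y)$ depends smoothly on $y\in B_1$ and on these coefficients. Therefore
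$$
\|P_k-P_i\|_{C^2(B_1)}\le C(\delta_i+\delta_k).
$$

In the original coordinates define
$$\varphi=\sum_k\chi_kP_k:\Sigma\to\mathbb R^d,\qquad \delta_i^*=\sum_{k\sim i}\delta_k.$$
In chart $i$, on $\Sigma\cap2B_i$, we have $\|\varphi-P_i\|_{C^2}\le C\delta_i^*$. The map $P_i|_\Sigma$ is $C^2$-close to $y'\mapsto(y',-h)$, and its image is umbilic. Since $\mathring A$ depends smoothly on the 2-jet of an immersion, $\varphi$ is an immersion with $|\mathring A|\le C\delta_i^*$ in this chart. Scale invariance gives
$$
\int_\Sigma|\mathring A_\varphi|^n\le C\sum_i\delta_i^n . \tag{11}
$$

### 6.4 Summing the errors

For each dyadic range of $\rho_i$, the balls $B(x_i,L\rho_i)$ have bounded overlap. Also $\rho_i\le\Lambda$. Summing a geometric series gives, for every finite measure $\mu$ and every $\beta>0$,
$$
\sum_i\rho_i^\beta\,\mu(B(x_i,L\rho_i))\le C_\beta\,\mu(\mathbb R^d). \tag{12}
$$
Put $a_i=\int_{U\cap B(x_i,L\rho_i)}|\mathcal LX|^p$, so that $\delta_i^p=\rho_i^{\alpha p}a_i$.

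If $p\le n$, then (12) gives
$$\sum\delta_i^n\le\Big(\sum\delta_i^p\Big)^{n/p}\le C\varepsilon^n.$$

For $p>n$, we first show that $\sum\rho_i^d\le C$. Fix a small $c_*>0$. If $\delta_i\ge c_*\rho_i$, then
$$\rho_i^d\le C\rho_i^{d-p}\delta_i^p=C\rho_i^pa_i.$$
If $\delta_i<c_*\rho_i$, then by (4) and (10) the map $\Theta$ moves points of $\Gamma_i$ by at most $\rho_i/2$. By Brouwer's theorem, the projection of $\Theta(\Gamma_i)\subset M$ to $v_i^\perp$ covers a disc of radius $\rho_i$. Thus
$$\rho_i^d\le C\rho_i\,\mathcal H^n(M\cap B(x_i,L\rho_i)).$$
Both contributions have bounded sum, by (12) and (2).

Now put $\beta=p(n-1)/n$. Hölder's inequality and (12) give
$$
\sum\delta_i^n=\sum(\rho_i^\beta a_i)^{n/p}(\rho_i^d)^{1-n/p}
\le\Big(\sum\rho_i^\beta a_i\Big)^{n/p}\Big(\sum\rho_i^d\Big)^{1-n/p}\le C\varepsilon^n .
$$

In both cases (11) yields $\|\mathring A_\varphi\|_{L^n}\le C\varepsilon$. By Theorem 3, $\varphi$ is an embedding, it encloses $B_{(1-C\varepsilon)R}(z)$, and
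$$
\operatorname{dist}(\varphi(\Sigma),\partial B_R(z))\le C\varepsilon R. \tag{13}
$$

We claim that $R\le C$. The map $\Theta|_\Sigma:\Sigma\to M$ stays within distance $C$ of $\varphi$. If $R$ is large, the two maps are homotopic outside $B_{R/2}(z)$, so $\Theta|_\Sigma$ has winding number $\pm1$ about $z$. The $1$-Lipschitz radial projection of $M\setminus B_{R/2}(z)$ to $\partial B_{R/2}(z)$ is then surjective. Hence $cR^n\le\mathcal H^n(M)\le\Lambda$, which proves the claim.

### 6.5 Comparison with $M$

For $x\in\Sigma$ put
$$\tilde\varphi(x)=(1-C_1\varepsilon)\varphi(x)+C_1\varepsilon x,$$
with $C_1$ a large constant. Let $x\in\Sigma\cap 2B_i$. In chart $i$ the segment from $\varphi(x)$ to $x$ is almost vertical and has length comparable to $1$. Also $|t(\varphi(x))|\le C\varepsilon$. For $C_1$ large, the segment from $\tilde\varphi(x)$ to $x$ therefore lies in $D_i\subset U$. By (10), $f(\tilde\varphi(x))\le C\varepsilon$.

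Thus $\tilde\varphi$ is homotopic in $U$ to the inclusion of $\Sigma$. Since $\Sigma$ separates $M_0$ from $M_1$, the winding numbers of $\tilde\varphi$ about points of $M_0$ and of $M_1$ differ. So every gradient line from $M_0$ to $M_1$ meets $\tilde\varphi(\Sigma)$. By (4),
$$\operatorname{dist}(M,\tilde\varphi(\Sigma))\le C\varepsilon.$$
Since $|\tilde\varphi-\varphi|\le C\varepsilon$ and $R\le C$, estimate (13) gives $\operatorname{dist}(M,\partial B_R(z))\le C\varepsilon$. This contradicts (3) and proves Theorem 1. ∎

## 7. Proof of Proposition 2

In all three examples $U=\{0<f<1\}$.

**1.** Take $f=|x|^2-1+tx_1^2$ with $t\downarrow0$. Then $E\asymp t$. The ellipsoid $M$ has widths $2$ and $2/\sqrt{1+t}$, so its distance from every sphere is at least $ct$.

**2.** Since $d/2>1$, the space $W^{2,d/2}$ does not embed in $L^\infty$. So there are $u_k\in C_c^\infty(B_{1/4}(e_1))$ with $u_k(e_1)=1$ and $\|D^2u_k\|_{L^{d/2}}\to0$. Take $f=|x|^2-1+t_ku_k$, where $t_k>0$ and $t_k\|u_k\|_{C^2}\to0$. Then $E=o(t_k)$.

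The hypersurface $M$ agrees with the unit sphere outside $B_{1/4}(e_1)$. Hence any sphere within distance $\epsilon$ of $M$ is within $C\epsilon$ of the unit sphere. But $M$ deviates from the unit sphere by at least $ct_k$ near $e_1$. Thus $\inf_S\operatorname{dist}(M,S)\ge ct_k$.

**3.** The function $u=|x_d|-|x|^2/2$ is positive exactly on two unit balls tangent at the origin. For small $r>0$ put
$$
G_r=\Big((u/r)_+^4+(16-|x|^2/r^2)_+^4\Big)^{1/4},\qquad f=G_r-1 .
$$
Where $G_r>0$, it is rotationally symmetric, is $C^2$ away from the origin, and has negative derivative in $|x'|$ off the axis. On the axis it exceeds $2$ for $|x_d|\le1$, and has negative derivative in $|x_d|$ for $1<|x_d|<2$. So its levels in $[1,2]$ are regular and connected, and they form a collar.

On $U\setminus B_{4r}$ we have $f=u/r-1$. There the trace-free Hessian vanishes and $|Df|\ge c/r$.

On the rest of the collar, $G_r(ry)$ converges in $C^2$ to $(y_d^4+(16-|y|^2)_+^4)^{1/4}$, which has no critical value in $[1,2]$. Hence $|Df|\ge c/r$ and $|D^2f|\le C/r^2$ there.

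It follows that $\ell\asymp1$, $m=1$ and $E\le Cr^{d/p-2}\to0$. Meanwhile $M$ converges to the two tangent unit spheres. ∎

We do not decide whether a modulus weaker than linear is valid at $p=(n+1)/2$.

## 8. An application

Let $M=\partial\Omega$ be a closed, connected, embedded, strictly mean convex $C^{2,\beta}$ hypersurface in hyperbolic space ($K=-1$) or the open hemisphere ($K=1$). Write the ambient metric as $dr^2+\vartheta(r)^2g_{\mathbb S^n}$. Let $H_1$ be the normalized mean curvature and $\nu$ the outer normal. The Heintze–Karcher deficit is
$$
\mathcal D=\int_M\frac{\vartheta'}{H_1}-\int_M\bar g(\vartheta\partial_r,\nu).
$$
Theorem 1.3 of [S] gives $\operatorname{dist}(M,S)\le C\mathcal D^{1/(n+2)}$ for small $\mathcal D$. Its constants depend on $n$, $\beta$, $|M|$, an interior ball radius, $\max_Mr$, and the $C^\beta$-norm of $A$.

**Corollary 8.** *Let $\gamma=\frac12$ if $n=2$, and let $0<\gamma<\frac2{n+1}$ if $n\ge3$. With $C$ depending on $\gamma$ and the same data, $\mathcal D\le1/C$ implies*
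$$\operatorname{dist}(M,S)\le C\mathcal D^\gamma$$
*for some geodesic sphere $S$.*

*Proof.* Let $f$ solve $\bar\Delta f+(n+1)Kf=1$ in $\Omega$, with $f=0$ on $M$. It is shown in [S, §4.1] that
$$\int_\Omega|\mathring{\bar\nabla}{}^2f|^2\le C\mathcal D,\qquad |\bar\nabla^2f|\le C,$$
and that $-f$ defines a collar with $m\ge c$. Put $p=1/\gamma$. Then $p\ge2$ and $p>(n+1)/2$, and $E^p\le C\mathcal D$. Apply Theorem 1 in the conformal ball model. There $\psi$ is bounded on a fixed neighbourhood of $\bar\Omega$, and round spheres are geodesic spheres. ∎
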